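\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pell equations and linear recurrences]{On the Coordinates of Pell Equations which are Terms of an Arbitrary Linear Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{U_m\}_{m\ge0}$ be a nondegenerate linear recurrence of order $k$ whose roots are not all roots of unity. We prove that the Pell equation $x^2-dy^2=\pm1$ has at most one $x$--coordinate among the numbers $|U_m|$, except for a set of squarefree $d$ whose cardinality is bounded in terms of $k$ alone. No dominant root is required, and multiple roots are allowed. We also treat $x$--coordinates which are sums of $S$--units, and we show that an integer recurrence as above with two multiplicatively independent roots contains at most two $y$--coordinates when $d$ is large.
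\end{abstract}

\maketitle

\section{Introduction}

For a nonsquare integer $d\ge2$, list the positive solutions of
\begin{equation}\label{pell}
x^2-dy^2=\pm1
\end{equation}
in increasing order as $(x_n,y_n)$, $n\ge1$. With $\delta:=x_1+y_1\sqrt d$ and $\epsilon:=x_1^2-dy_1^2$, one has
\begin{equation}\label{binet}
2x_n=\delta^n+\epsilon^n\delta^{-n},\qquad 2\sqrt d\,y_n=\delta^n-\epsilon^n\delta^{-n}.
\end{equation}
Every positive integer is an $x$--coordinate for some $d$. However, two members of a sparse sequence should rarely be $x$--coordinates for the same $d$. Luca, Montejano, Szalay and Togb\'e \cite{LMST} stated the expectation that, for most sequences, this happens for only finitely many squarefree $d$.

This has been confirmed one sequence at a time: for the Fibonacci numbers \cite{LT}, the Tribonacci numbers \cite{LMST}, the Padovan numbers \cite{RHT}, repdigits \cite{FL1} and sums of two Fibonacci numbers \cite{GL}, among others. Ddamulira and Luca \cite{DL} dealt with the $k$--generalized Fibonacci numbers for all $k\ge4$ at once, and found all the exceptions. There are at most two for each $k$. Erazo, G\'omez and Luca \cite{EGL}, and Nair and Rout \cite{NR}, studied sums of prime powers and of $S$--units with a dominant summand. For a fixed $d$, general recurrences were considered by Hajdu and Sebesty\'en \cite{HS}. As for the other coordinate, Faye and Luca \cite{FL2} proved that a binary recurrence with real roots contains at most two $y$--coordinates of $x^2-dy^2=1$ once $d$ is large.

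When $d$ varies, the usual argument compares $\delta^n$ with the largest term of a Binet formula and applies linear forms in logarithms. It needs such a term, and its bounds depend on the sequence. The aim of this paper is to settle the question on $x$--coordinates for all nondegenerate linear recurrences, with a bound that depends only on the order.

\section{Main Results}

A linear recurrence of order $k$ is a sequence
\begin{equation}\label{U}
U_m=\sum_{i=1}^{q}P_i(m)\alpha_i^m\qquad(m\ge0),
\end{equation}
where the \emph{roots} $\alpha_i$ are distinct and nonzero, the $P_i$ are nonzero polynomials, and $\sum_i(1+\deg P_i)=k$. It is \emph{nondegenerate} if no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity.

\begin{thm}\label{main}
For every $k\ge1$ there is a number $C(k)$ with the following property. Let $\{U_m\}_{m\ge0}$ be a nondegenerate linear recurrence of rational numbers, of order $k$, whose roots are not all roots of unity. Then there are at most $C(k)$ squarefree integers $d\ge2$ for which the system
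$$
x_{n_1}=|U_{m_1}|,\qquad x_{n_2}=|U_{m_2}|
$$
has a solution with $n_2>n_1\ge1$ and $m_1,m_2\ge0$.
\end{thm}

Neither hypothesis on the roots can be dropped. This is shown by $U_m=m$, and by the degenerate recurrence which interlaces $2^m$ and $2\cdot4^m-1$. The bound must also depend on $k$. Indeed $C(k)\ge\lfloor k/2\rfloor$, since the first $k$ terms may be prescribed at will.

For sums of $S$--units, identities such as $x_2=2x_1^2-\epsilon$ and $x_3=4x_1^3-3\epsilon x_1$ produce infinitely many exceptional $d$. These two identities also lie behind the parametric families in \cite{DL}. Our second theorem says that finitely many relations of this kind account for all but boundedly many $d$.

\begin{thm}\label{sums}
For every $k\ge1$ there is a number $C'(k)$ with the following property. Let $K$ be a number field of degree at most $k$, and let $\Gamma\subset K^*$ be a group of rank at most $k$. Then, for all squarefree $d\ge2$ with at most $C'(k)$ exceptions, we have
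$$
\frac{n_2}{\gcd(n_1,n_2)}\le C'(k)
$$
whenever $n_1<n_2$ and both $x_{n_1}$ and $x_{n_2}$ are sums of at most $k$ elements of $\Gamma$.
\end{thm}

This applies to integers with a bounded number of nonzero digits in a given base, and to sums and products of a bounded number of terms of given recurrences with simple roots. No summand has to dominate.

\begin{thm}\label{ycoord}
Let $\{U_m\}_{m\ge0}$ be a nondegenerate linear recurrence of integers having two multiplicatively independent roots. Then, for all but finitely many nonsquare $d\ge2$, at most two of the $y_n$ are of the form $|U_m|$.
\end{thm}

Theorem \ref{ycoord} covers the $k$--generalized Fibonacci numbers for each $k\ge3$. It also covers the nondegenerate binary recurrences with nonreal roots, which \cite{FL2} leaves out. The number two is optimal: if $1$ and $2x$ are terms of the sequence, then $d=x^2+1$ has $y_1=1$ and $y_2=2x$. We do not treat $y$--coordinates when the roots generate a group of rank one. All three theorems are proved by contradiction. We compute neither the constants nor the exceptional $d$, so the explicit results quoted above are not superseded.

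Here is the idea. Suppose that $M$ different Pell equations each have two $x$--coordinates in the sequence. The $2M$ corresponding units, together with all the powers $\alpha_i^m$, generate a group of rank at most $M+k$. On the other hand, each of these units satisfies an algebraic equation involving the $\alpha_i^m$. We show that, if the equations are chosen with widely spaced heights, this forces the rank to be at least $2M-O(k)$.

The rank bound is Proposition \ref{core}. Its proof combines known ideas. Widely spaced heights come from the method of Vojta and Faltings \cite{Fa}, as developed by R\'emond \cite{Re} and Dill \cite{Di} and applied to multiplicative relations by Maurin \cite{Ma}. Applying Ax's theorem to a limit of spaces of relations comes from Habegger \cite{Ha}. Treating numbers of small height as constants comes from Vojta's moving targets \cite{Vo}. The proposition is a height statement of Zilber--Pink type, and we claim no priority for it. Related results appear in \cite{BDK}, and proofs of the Zilber--Pink and Vojta conjectures have recently been announced \cite{OA}. Parts of our theorems, such as finiteness for one fixed recurrence, can presumably be derived from those statements too. We use none of them.

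\section{Preliminary Results}

\subsection{Heights and sequences of algebraic numbers}

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and put $w_v:=[K_v:\Q_v]/[K:\Q]$. We use the height
$$
h(a_0:\dots:a_N):=\sum_v w_v\log\max_i|a_i|_v,\qquad h(a):=h(1:a).
$$
Thus $2h(a)=\sum_vw_v\bigl|\log|a|_v\bigr|$ for $a\ne0$. The height of a polynomial or a matrix is that of the projective point formed by its coefficients.

We shall work with sequences of counterexamples, indexed by $\nu=1,2,\dots$. To avoid passing repeatedly to subsequences, we fix a nonprincipal ultrafilter on the set of indices. The words ``for almost all $\nu$'', all limits, and the symbols $O$, $o$, $\ll$, $\asymp$ refer to it. The index $\nu$ is usually suppressed, and \emph{fixed} means independent of $\nu$. Every real sequence has a limit in $[-\infty,\infty]$, and every bounded sequence of integers is constant for almost all $\nu$.

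Let $\A$ be the ring of sequences in $\Qb$, where two sequences are identified if they agree for almost all $\nu$. It is an algebraically closed field. By \L o\'s's theorem, a first-order statement about finitely many elements of the field $\A$ is true if and only if it is true in $\Qb$ for almost all $\nu$.

A \emph{scale} is a sequence $H$ of positive reals tending to infinity. Two scales are either equivalent, meaning $H\asymp H'$, or one is $o$ of the other. We call scales $H_1,\dots,H_s$ \emph{increasing} if $H_j=o(H_{j+1})$ for $j<s$. The standard height inequalities show that
$$
\A_H:=\{a\in\A:\ h(a)=o(H)\}
$$
is an algebraically closed subfield of $\A$. For $\xi\in(\A^*)^\ell$ and $\lambda\in\Z^\ell$, write $\xi^\lambda:=\prod\xi_i^{\lambda_i}$. If $\ell\ge1$ and $h(\xi^\lambda)\asymp H$ for every fixed $\lambda\ne0$, we call $\xi$ an \emph{$H$--block}. Equivalently, the entries of $\xi$ have height $O(H)$ and are multiplicatively independent modulo $\A_H^*$.

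Multiplicative independence in $\A^*$ always refers to fixed exponents. In contrast, the \emph{termwise rank} of a finite subset of $\A^*$ is the rank, for almost all $\nu$, of the subgroup of $\Qb^*$ generated by the $\nu$th terms. It takes into account relations whose exponents grow with $\nu$.

Given $H_j$--blocks $\xi_j=(\xi_{j,i})_i$ of lengths $\ell_j$, for $1\le j\le s$, we define for $\mu=(\mu_{j,i})\in\R^{\ell_1}\times\dots\times\R^{\ell_s}$
\begin{equation}\label{semi}
\|\mu\|_\nu:=\sum_vw_v\Bigl|\sum_{j,i}\frac{\mu_{j,i}}{H_j}\log|\xi_{j,i}|_v\Bigr|,\qquad \|\mu\|:=\lim\|\mu\|_\nu .
\end{equation}
These are seminorms, and $\|\mu\|_\nu\ll|\mu|$ uniformly in $\mu$. For a single block $\xi$ of length $\ell$, let $V_\xi$ be the quotient of $\R^\ell$ by the kernel of $\|\cdot\|$. Then $\Z^\ell$ embeds in $V_\xi$. The linear forms on $V_\xi$ which are injective on $\Z^\ell$ are dense, since only countably many hyperplanes have to be avoided.

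\begin{lem}\label{homo}
Let $\xi$ be an $H$--block, let $\alpha\in\A^*$, and let $m,m'$ be sequences of integers with $m'/m\to\sigma\in\R$. If $\alpha^m\in\A_H^*\xi^\lambda$ and $\alpha^{m'}\in\A_H^*\xi^{\lambda'}$, then $\lambda'=\sigma\lambda$ in $V_\xi$.
\end{lem}

\begin{proof}
Since $|m|h(\alpha)=O(H)$, we have $\|\lambda'-\sigma\lambda\|=\lim2|m'-\sigma m|h(\alpha)/H=0$.
\end{proof}

The next lemma will supply increasing scales.

\begin{lem}\label{select}
Given $r,M\ge1$ and $Q\ge2$, there is $N$ such that every set of $N$ points in a real normed space of dimension at most $r$ contains distinct points $p_0,\dots,p_M$ with $|p_{i+1}-p_0|\ge Q|p_i-p_0|$ for $1\le i<M$.
\end{lem}

\begin{proof}
The case $M=1$ is trivial. A set of diameter $\Delta$ can be divided into at most $(8Q+1)^r$ parts of diameter at most $\Delta/(2Q)$. By induction, choose $p_0,\dots,p_{M-1}$ in the part with the most points. For $p_M$, take a point of the set at distance at least $\Delta/2$ from $p_0$.
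\end{proof}

\subsection{Linear recurrences}

We need two consequences of the Subspace Theorem. The first is due to Schmidt \cite{Sc}. The second is due to Evertse and to van der Poorten and Schlickewei; see \cite[Chapter 2]{EPSW}.

\begin{lem}\label{rec}
Let $\{U_m\}_{m\ge0}$ be a nondegenerate linear recurrence of order $k\ge1$.
\begin{itemize}
\item[(i)] The number of $m$ with $U_m=0$ is bounded in terms of $k$.
\item[(ii)] If the $U_m$ are integers and $R:=\max|\alpha_i|>1$, then $\log|U_m|\sim m\log R$ as $m\to\infty$.
\end{itemize}
\end{lem}

\subsection{Siegel's lemma, the product theorem and Ax's theorem}

The following form of Siegel's lemma is contained in \cite[Section 2.9]{BG}.

\begin{lem}[Bombieri, Vaaler]\label{siegel}
A system of at most $N/2$ homogeneous linear equations in $N$ unknowns over a number field $K$, with nonzero matrix $A$, has a nonzero solution of height at most $h(A)+\log N+\log|\operatorname{disc}K|$.
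\end{lem}

Let $T_j$ be a tuple of $e_j\ge1$ variables, for $1\le j\le s$, and let $r_1,\dots,r_s$ be positive integers. The \emph{weight} of a multi-index $\kappa=(\kappa_1,\dots,\kappa_s)$ is $\sum_j|\kappa_j|/r_j$, where $|\kappa_j|$ is the sum of the entries of $\kappa_j$. The \emph{index} at $t=(t_1,\dots,t_s)$ of a nonzero power series in $T-t$ is the least weight of a $\kappa$ such that $(T-t)^\kappa$ occurs in it.

\begin{lem}[Faltings, Evertse]\label{product}
Given $e_1,\dots,e_s$ and $\eta>0$, there is $c$ with the following property. Assume that $r_j\ge cr_{j+1}$ for $j<s$ and that $r_s\ge c$. Let $N\ne0$ be a polynomial over $\Qb$, of degree at most $r_j$ in $T_j$, with index at least $\eta$ at an algebraic point $t$. Then, for some $j$, there is a nonzero $G\in\Qb[T_j]$ with
$$
G(t_j)=0,\qquad \deg G\le c,\qquad r_jh(G)\le c\,(h(N)+r_1+\dots+r_s).
$$
\end{lem}

This is the arithmetic product theorem \cite{Fa}; see \cite{Ev} for explicit constants. That theorem places $t$ on a proper product subvariety whose factors satisfy such degree and height bounds, and $G$ is obtained from the Chow form of a proper factor. The case $s=1$ follows from the case $s=2$ by adding an unused variable, with $r_2=1$, and giving it a value of very large height.

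Next, let $\mathcal X\subset(\C^*)^\ell$ be an irreducible variety of dimension $e$, with coordinate functions $X_1,\dots,X_\ell$ and function field $\mathcal F$. For $\mu\in\C^\ell$, put $\omega_\mu:=\sum\mu_i\,dX_i/X_i$. For a subspace $V\subset\C^\ell$, let $\rk V$ be the dimension of the $\mathcal F$--span of $\{\omega_\mu:\mu\in V\}$ in $\Omega_{\mathcal F/\C}$. We recall the proof of the form of Ax's theorem that we need.

\begin{lem}[Ax]\label{ax}
If $\rk V<e\le\dim V$, then there is a proper subspace $\Lambda\subset\C^\ell$, defined over $\Q$, with $\dim(V\cap\Lambda)>\rk\Lambda$.
\end{lem}

\begin{proof}
Let $\mathcal D\ne0$ be the space of $\C$--derivations of $\mathcal F$ which annihilate all $\omega_\mu$ with $\mu\in V$. Let $E$ be their common field of constants, and let $\Lambda$ be the span of $\{\lambda\in\Z^\ell:X^\lambda\in E\}$. Since $\mathcal D\ne0$, the subspace $\Lambda$ is proper. Also, $\rk\Lambda\le\td(E/\C)$.

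Let $\mu^{(1)},\dots,\mu^{(p)}$ be a basis of $V$ modulo $V\cap\Lambda$. We claim that the corresponding forms $\omega_1,\dots,\omega_p$ are linearly independent in $\Omega_{\mathcal F/E}$. If not, take a shortest relation $\sum f_i\omega_i=0$, with some $f_i=1$. The $\omega_i$ are closed, so their Lie derivatives along any $\partial\in\mathcal D$ vanish, and $\sum\partial(f_i)\omega_i=0$. This relation is shorter, so all $f_i$ lie in $E$. By \cite[Lemma 4]{Ax}, the $E$--linear relations among the $dX_i/X_i$ in $\Omega_{\mathcal F/E}$ are spanned by the integral ones. Hence $\sum f_i\mu^{(i)}\in\Lambda\otimes_\C E$, which is impossible.

The $\omega_i$ are annihilated by a nonzero $E$--derivation, so $p<\td(\mathcal F/E)$. Thus $\dim(V\cap\Lambda)\ge e-p>\td(E/\C)$.
\end{proof}

\subsection{Pell equations and Laurent polynomials}\label{laurent}

Let $L\subset\A$ be an algebraically closed field, and let $\xi=(\xi_1,\dots,\xi_\ell)$ be algebraically independent over $L$. A \emph{monomial} is an element $c\xi^\lambda$ with $c\in L^*$. For $f\in L[\xi^{\pm1}]$, let $\supp f\subset\Z^\ell$ be the set of exponents occurring in $f$.

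Consider the field of Hahn series $\sum_{a\in\R}c_aS^a$ over $L$, in which every nonempty set of occurring exponents has a largest element. This field is algebraically closed. If $\varphi:\Z^\ell\to\R$ is an injective homomorphism, then $\xi^\lambda\mapsto S^{\varphi(\lambda)}$ therefore extends to an embedding of the algebraic closure of $L(\xi)$ into it. The \emph{degree} of a nonzero series is its largest exponent. Its \emph{gap} is the difference between its two largest exponents, or $\infty$ if it has only one term. The gap does not change on taking a nonzero integral power. The gap of a product of two series is at least the smaller of the two gaps, with equality if they differ.

\begin{lem}\label{units}
Let $f_1,f_2\in L[\xi^{\pm1}]$ and $\epsilon_1,\epsilon_2\in\{\pm1\}$. Assume that $z_1,z_2\in\A^*$ are not monomials, and that $z_j+\epsilon_j/z_j=f_j$ for $j=1,2$.
\begin{itemize}
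\item[(i)] Each tuple $(\xi,z_j)$ is multiplicatively independent modulo $L^*$. If $(\xi,z_1,z_2)$ is not, then $z_1^{p}=z_2^{p'}$ for some fixed nonzero integers $p,p'$.
\item[(ii)] Suppose that $z_1^p=z_2^{p'}$ with fixed nonzero integers $p,p'$. Suppose also that $\varphi(\supp f_2)=\sigma\varphi(\supp f_1)$ for an injective homomorphism $\varphi:\Z^\ell\to\R$ and a real $\sigma\ne0$. Then $|p|=|p'|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Both $z_j$ and $1/z_j$ are integral over $L[\xi^{\pm1}]$. This ring is integrally closed, and its units are the monomials. So $z_j$ is quadratic over $L(\xi)$, with norm $\epsilon_j$. Suppose that $z_1^az_2^b=c\xi^\lambda$. Taking norms to $L(\xi)$ shows that $\lambda=0$ and that $c$ is a root of unity. Since $z_1,z_2\notin L$, the integers $a,b$ are both zero or both nonzero. This gives both assertions.

(ii) Put $A:=\varphi(\supp f_1)$. As $f_1\notin L$, we may change the sign of $\varphi$ so that $a:=\max A$ is positive and $A\subset[-a,a]$. Then one of $z_1$ and $\epsilon_1/z_1$, call it $z$, has degree $a$. We claim that its gap, which is also the gap of $z_1$, equals
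$$
g(A):=a-\max\bigl((A\setminus\{a\})\cup\{-a\}\bigr).
$$
If $A$ meets $(-a,a)$, this is clear from $z=f_1-\epsilon_1/z$. Otherwise $f_1=cS^a+c'S^{-a}$, where possibly $c'=0$, and
$$
z=cS^a+(c'-\epsilon_1/c)S^{-a}+\text{lower terms}.
$$
Here $c'\ne\epsilon_1/c$, because $z$ is not a monomial. The claim follows.

Now compare degrees and gaps in $z_1^p=z_2^{p'}$. If $\sigma>0$, we get $|p|a=|p'|\sigma a$ and $g(A)=\sigma g(A)$, so $|p|=|p'|$.

If $\sigma<0$, put $b:=-\min A$. Since $z_2$ has nonzero degree, $f_2$ has positive degree. Hence $b>0$ and $|p|a=|p'\sigma|b$. Using $-\varphi$ in place of $\varphi$, we get $|p|b=|p'\sigma|a$. Thus $a=b$ and $|p|=|p'\sigma|$. The claim now applies to both $f_j$ and to both signs of $\varphi$, and it gives $g(A)=|\sigma|g(-A)$ and $g(-A)=|\sigma|g(A)$. So $|\sigma|=1$.
\end{proof}

\section{A lower bound for the multiplicative rank}

This section is devoted to the following statement.

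\begin{prop}\label{core}
Let $H_1,\dots,H_s$ be increasing scales, where $s\ge1$. For each $j$, let $\xi_j$ be an $H_j$--block of length $\ell_j$ and of transcendence degree $e_j$ over $\A_{H_j}$. Let $\rho$ be the termwise rank of the set of all entries of the $\xi_j$. Then
$$
\sum_{j=1}^s(\ell_j-e_j)<\rho .
$$
\end{prop}

Put $\ell:=\sum\ell_j$, $e:=\sum e_j$ and $\xi:=(\xi_1,\dots,\xi_s)$. Each $e_j$ is positive, since $\A_{H_j}$ is algebraically closed. Let $W\subset\R^\ell$ be the kernel of the seminorm $\|\cdot\|$ in \eqref{semi}. If $(\lambda_j)_j$ is a multiplicative relation among the $\nu$th terms, then $\|(H_j\lambda_j)_j\|_\nu=0$. So the kernel of $\|\cdot\|_\nu$ contains $\ell-\rho$ orthonormal vectors. Their limits lie in $W$, and hence $\dim W\ge\ell-\rho$. It is therefore enough to prove that
\begin{equation}\label{goal}
\dim W<e .
\end{equation}
Assume that \eqref{goal} fails for some collection of blocks, and take one with $\ell$ minimal.

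\subsection{We have $\rk W_\C=e$}

Let $\mathcal X_j$ be the smallest subvariety of $\mathbb G_m^{\ell_j}$ over $\A_{H_j}$ which contains $\xi_j$. It is irreducible of dimension $e_j$. It is defined over a countable algebraically closed subfield of $\A_{H_j}$, which we embed in $\C$. This gives a complex variety $\mathcal X:=\prod\mathcal X_j$.

Let $b\in(\C^*)^s$ act on $\C^\ell=\bigoplus\C^{\ell_j}$ by multiplying the $j$th summand by $b_j$. The space of differentials of $\mathcal X$ is the direct sum of the spaces coming from the factors. Hence $\rk(bV)=\rk V$ for every subspace $V$.

Suppose that $\rk W_\C<e$. Choose $b$ with coordinates algebraically independent over a finitely generated field of definition of $W$. Lemma \ref{ax}, applied to $b^{-1}W_\C$, gives a proper rational subspace $\Lambda$ with
$$
\dim(W_\C\cap b\Lambda)>\rk\Lambda .
$$
For this $\Lambda$, the inequality is a Zariski closed condition on $b$, defined over the field just mentioned. It therefore holds for all $b$. Let $\Lambda'$ be the limit of $(u,u^2,\dots,u^s)\Lambda$ in the Grassmannian as $u\to0$. Then $\Lambda'=\bigoplus\Lambda_j'$ with rational subspaces $\Lambda_j'\subset\C^{\ell_j}$. By semicontinuity,
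$$
\dim(W_\C\cap\Lambda')>\rk\Lambda\ge\rk\Lambda' .
$$
In particular, $0<\dim\Lambda'<\ell$. Replace $\xi_j$ by the block formed by the $\xi_j^\lambda$, with $\lambda$ running through a basis of $\Lambda_j'\cap\Z^{\ell_j}$, and omit those $j$ with $\Lambda_j'=0$. Then $e$ is replaced by $\rk\Lambda'$, and $W$ by $W\cap\Lambda'$. This contradicts the minimality of $\ell$.

\subsection{Many linearly independent monomials}

By the previous step, there are $\mu^{(1)},\dots,\mu^{(e)}\in W$ with
$$
\omega:=\omega_{\mu^{(1)}}\wedge\dots\wedge\omega_{\mu^{(e)}}\ne0 .
$$
For each $j$, take a smooth projective model of $\mathcal X_j$ over its countable field of definition, on which the zeros and poles of the coordinate functions lie in a simple normal crossings divisor. Let $\mathcal Y$ be the product of these models, and let $\mathcal B$ be the resulting divisor on $\mathcal Y$.

We claim that the logarithmic form $\omega$ has a nonzero iterated residue at some point where $e$ components of $\mathcal B$ meet. We use the mixed Hodge structure on $H^e(\mathcal Y\setminus\mathcal B)$, with filtrations $\mathsf F$ and $\mathsf W$; see \cite[Section 3.2]{De}. Global logarithmic $e$--forms inject into $\mathsf F^e$. As the $\mu^{(i)}$ are real, the class of $(2\pi\sqrt{-1})^{-e}\omega$ is real, so it is a nonzero element of $\mathsf F^e\cap\overline{\mathsf F^e}$. This intersection meets $\mathsf W_{2e-1}$ only in $0$. But the class would lie in $\mathsf W_{2e-1}$ if all the iterated residues vanished. This proves the claim.

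Let $\mathfrak p=(\mathfrak p_1,\dots,\mathfrak p_s)$ be such a point. The local equations $u_1,\dots,u_e$ of the components through $\mathfrak p$ are local parameters, and
\begin{equation}\label{local}
X^\lambda=u^{\psi(\lambda)}\cdot(\text{a unit at }\mathfrak p)\qquad(\lambda\in\Z^\ell),
\end{equation}
where $\psi$ is a direct sum of homomorphisms $\psi_j:\Z^{\ell_j}\to\Z^{e_j}$. The residue of $\omega$ at $\mathfrak p$ is $\pm\det(\psi(\mu^{(1)}),\dots,\psi(\mu^{(e)}))$. Hence
\begin{equation}\label{onto}
\psi(W)=\R^e .
\end{equation}
On comparing lexicographically least terms in \eqref{local}, we see that monomials $X^\lambda$ with distinct values of $\psi(\lambda)$ are linearly independent on $\mathcal X$.

We now return to algebraic numbers. Write $\A_{H_j}(\xi_j)=\A_{H_j}(t_j,\theta_j)$, where $t_j$ is a transcendence basis and $\Phi_j(t_j,\theta_j)=0$ with $\Phi_j\in\A_{H_j}[T_j,\Theta_j]$ irreducible. After a linear change of variables, $\Phi_j$ is monic in $\Theta_j$, and its degree in $\Theta_j$ equals its total degree. We have $\partial\Phi_j/\partial\Theta_j\ne0$ at $(t_j,\theta_j)$, and the coordinates of this point have height $O(H_j)$. Write the coordinate functions of $\mathcal X_j$ and their inverses as quotients of polynomials in $\A_{H_j}[T_j,\Theta_j]$, with a common denominator $B_j$ which does not vanish at $(t_j,\theta_j)$.

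These data, together with an affine neighbourhood of each $\mathfrak p_j$ and the formulas \eqref{local} for the coordinate functions, involve finitely many elements of $\A$. Their properties, including irreducibility, birationality and smoothness, are first-order. They therefore hold over $\Qb$ for almost all $\nu$, with the same $\psi$.

From now on we work with such a $\nu$. We regard the $X_i$ as rational functions on the irreducible variety $\Phi_1=\dots=\Phi_s=0$ over $\Qb$. They take the values $\xi$ at the point $(t,\theta)$, where $T-t$ is a system of local parameters. Monomials with distinct values of $\psi$ are linearly independent on this variety, and their exponents may now depend on $\nu$.

\subsection{An auxiliary relation}

Let $K$ be a number field, depending on $\nu$, which contains all the above data. Choose a sequence $D$ so large that $H_s$ and $\log|\operatorname{disc}K|$ are $o(D)$, and put $r_j:=\lfloor D/H_j\rfloor$. Then
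$$
r_j\to\infty,\qquad r_j=o(D),\qquad r_{j+1}=o(r_j).
$$

By \eqref{onto}, we can fix a linear map $\iota:\R^e\to W$ with $\psi\iota=\mathrm{id}$, and $\psi(\Z^\ell)$ has finite index in $\Z^e$. Take $a=(a_j)_j\in\psi(\Z^\ell)$, with the entries of each $a_j$ at most $r_j$ in absolute value. Put $\mu:=\iota((H_ja_j/D)_j)$, which lies in a fixed bounded subset of $W$. Since $\psi=\bigoplus\psi_j$, the vector $(D\mu_j/H_j)_j$ is mapped to $a$. The kernel of $\psi$ is spanned by integer vectors, so there is $\lambda\in\Z^\ell$ with
$$
\psi(\lambda)=a,\qquad \lambda_j=D\mu_j/H_j+O(1)\quad(1\le j\le s).
$$
Choose one $\lambda$ for each $a$, and call the resulting set $\mathcal E$. The $X^\lambda$ with $\lambda\in\mathcal E$ are linearly independent, the $\lambda_j$ are $O(r_j)$, and $\#\mathcal E\gg\prod r_j^{e_j}$. Let $\iota_1,\dots,\iota_e\in W$ be the images under $\iota$ of the standard basis. Bounding $\max_\lambda\log|\xi^\lambda|_v$ at each place and summing, we get
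\begin{equation}\label{small}
h\bigl((\xi^\lambda)_{\lambda\in\mathcal E}\bigr)\le D\sum_{i=1}^e\|\iota_i\|_\nu+O(H_s)=o(D).
\end{equation}

Let $J$ be a fixed positive integer, to be chosen in a moment. Put $Z:=X_1^{\lfloor r_1/J\rfloor}$, where $X_1$ is a coordinate of the first factor. We look for an identity of functions
\begin{equation}\label{aux}
\sum_{i=0}^JZ^iQ_i=0,\qquad Q_i=\sum_{\lambda\in\mathcal E}p_{i,\lambda}X^\lambda .
\end{equation}
Multiply by $B:=\prod B_j^{cr_j}$, with a fixed integer $c$ large enough to clear all denominators, and reduce modulo the $\Phi_j$. The result has degree $O(r_j)$ in $T_j$ and bounded degree in $\Theta_j$. So \eqref{aux} amounts to $O(\prod r_j^{e_j})$ linear equations in the $p_{i,\lambda}$, with an implied constant independent of $J$. We fix $J$ so that there are at least twice as many unknowns as equations.

In the $j$th group of variables, we have multiplied $O(r_j)$ polynomials of bounded degree and carried out $O(r_j)$ steps of division by the monic polynomial $\Phi_j$. All these polynomials have coefficients of height $o(H_j)$. Hence the matrix of the system has height $\sum_jr_j\cdot o(H_j)=o(D)$. Lemma \ref{siegel} gives a solution $p=(p_{i,\lambda})\ne0$ with $h(p)=o(D)$. By linear independence, some $Q_i$ is a nonzero function.

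\subsection{The index is small}

Take $Q_i\ne0$. The domain $\Qb[T,\Theta]/(\Phi_1,\dots,\Phi_s)$ is free of fixed rank over $\Qb[T]$. Let $N\in\Qb[T]$ be the determinant of multiplication by $BQ_i$. Then $N\ne0$, its degree in $T_j$ is $O(r_j)$, and $h(N)=o(D)$. By the Cayley--Hamilton theorem, $N$ is a multiple of $BQ_i$ in this domain. So the index of $N$ at $t$ is at least the index of the expansion of $Q_i$ at $(t,\theta)$.

Suppose that the latter index exceeds a fixed positive number for almost all $\nu$. Apply Lemma \ref{product}, with a fixed multiple of $(r_1,\dots,r_s)$ as degree bounds. We get some $j$ and a nonzero polynomial $G$ of bounded degree with $G(t_j)=0$ and $h(G)=o(D/r_j)=o(H_j)$. Once one of its coefficients is normalized to be $1$, the polynomial $G$ is defined over $\A_{H_j}$. This contradicts the algebraic independence of $t_j$. Hence the index of $Q_i$ tends to $0$.

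\subsection{The contradiction}

Let $\kappa$ have least weight among the multi-indices which occur in the expansion of some $Q_i$. Let $c_i$ be the coefficient of $(T-t)^\kappa$ in $Q_i$. By the previous step,
\begin{equation}\label{kappa}
\sum_j|\kappa_j|H_j=o(D).
\end{equation}
The $c_i$ are not all zero. By \eqref{aux} and the minimality of $\kappa$, we have $\sum c_iZ(\xi)^i=0$. Therefore
\begin{equation}\label{lower}
D\ll h(Z(\xi))\le h(c_0:\dots:c_J)+\log2 .
\end{equation}

It remains to bound the right--hand side. Let $X$ be a coordinate of the $j$th factor, and put $Y:=X/X(\xi)-1$. Expanding the minimal equation of $X$ over $\A_{H_j}(T_j)$ at our point, we obtain an equation $Y=R(T_j-t_j,Y)$. Here $R$ is a polynomial of bounded degree, with coefficients of height $O(H_j)$, in which the monomials $1$ and $Y$ do not occur. Let $b_{j,v}$ have the largest $v$--adic absolute value among $1$ and the coefficients of all the polynomials $R$ belonging to the $j$th factor. Then $\sum_vw_v\log|b_{j,v}|_v=O(H_j)$.

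In the variables $b_{j,v}Y$ and $b_{j,v}^2(T_j-t_j)$, the equation has the same shape, with all coefficients of absolute value at most $1$. If $v$ is finite, it follows that $(1+Y)^{\pm1}$ is a power series in $b_{j,v}^2(T_j-t_j)$ with $v$--integral coefficients. If $v$ is infinite, it follows that $Y$ is holomorphic, with $|Y|_v\le1/2$, on a polydisc of fixed radius in these variables, and we can use Cauchy's inequality. So the coefficient of $(T-t)^\kappa$ in $X^\lambda$ has absolute value at most
$$
C_v^{|\lambda|+|\kappa|}\,|\xi^\lambda|_v\prod_j|b_{j,v}|_v^{2|\kappa_j|},
$$
where $C_v=1$ for finite $v$, and $C_v$ is a fixed constant for infinite $v$. Summing over the places, and using \eqref{small} and \eqref{kappa}, we get
$$
h(c_0:\dots:c_J)\le h(p)+h\bigl((\xi^\lambda)_{\lambda\in\mathcal E}\bigr)+O\Bigl(\sum_j(r_j+|\kappa_j|H_j)\Bigr)=o(D).
$$
This contradicts \eqref{lower}, and Proposition \ref{core} is proved. \qed

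\section{Allowing parameters of arbitrary height}

In Theorem \ref{main} the recurrence varies, and we have no control over the heights of its coefficients. We now show that only their number matters.

Let $F\subset\A$ be a field of finite transcendence degree $\tau$ over $\Q$. For a scale $H$, let $L_H$ be the algebraic closure in $\A$ of the compositum $F\A_H$. If a tuple $\zeta$ is multiplicatively independent modulo $L_H^*$, its \emph{excess} at $H$ is its length minus its transcendence degree over $L_H$.

Given increasing scales $H_1,\dots,H_s$, we write
$$
\A_j:=\A_{H_j},\qquad L_j:=L_{H_j},\qquad \A_{s+1}=L_{s+1}:=\A,\qquad \tau_j:=\td(F\A_j/\A_j).
$$
Then $\tau\ge\tau_1\ge\dots\ge\tau_{s+1}=0$.

\begin{lem}\label{relative}
For $1\le j\le s$, let $\zeta_j$ be a nonempty tuple in $L_{j+1}^*$ which is multiplicatively independent modulo $L_j^*$. Let $\rho$ be the termwise rank of the set of all their entries. Then the sum over $j$ of the excess of $\zeta_j$ at $H_j$ is at most $\rho+\tau$.
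\end{lem}

\begin{proof}
The entries freely generate a group $G$, and $G\cap\A_j^*$ lies in the subgroup generated by $\zeta_1,\dots,\zeta_{j-1}$. In particular, every element of $G$ other than $1$ has height tending to infinity. If $H$ is the largest height of a member of a basis of $G$, then $G/(G\cap\A_H^*)$ is free and nontrivial, and a basis of it lifts to an $H$--block. Continuing with $G\cap\A_H^*$, we obtain a basis of $G$ made up of blocks at inequivalent scales. By Proposition \ref{core}, the total length of the $\zeta_j$ is less than $\rho$ plus the sum of the transcendence degrees of these blocks, each taken over the field $\A_H$ of its own scale.

Let $E_j$ be the field generated over $\A_j$ by those blocks which lie in $\A_{j+1}$ but not in $\A_j$. Together they contribute at most $\td(E_j/\A_j)$ to the sum. Since $E_j\subset\A_{j+1}$, we have $\td(FE_j/E_j)\ge\tau_{j+1}$. Since also $FE_j\subset L_j(\zeta_j)$, we get
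$$
\td(E_j/\A_j)\le\td(L_j(\zeta_j)/L_j)+\tau_j-\tau_{j+1}.
$$
Summing over $j$ proves the lemma.
\end{proof}

Let $\Gamma\subset\A^*$ be a group whose finite subsets all have termwise rank at most $k$. We call a scale $H$ \emph{good} if every $H$--block with entries in $\Gamma$ is algebraically independent over $L_H$, and \emph{bad} otherwise.

\begin{lem}\label{good}
Up to equivalence, there are at most $k+\tau$ bad scales.
\end{lem}

\begin{proof}
Let $H_1,\dots,H_s$ be increasing bad scales, and let $\xi_j$ be an $H_j$--block in $\Gamma$ which is algebraically dependent over $L_j$. By Proposition \ref{core}, at most $k$ of the $\xi_j$ are algebraically dependent over $\A_j$. For each of the others, $F$ has transcendence degree less than $\tau_j$ over $\A_j(\xi_j)\subset\A_{j+1}$, so $\tau_{j+1}<\tau_j$. This happens at most $\tau$ times.
\end{proof}

\section{Bounding $n_2/\gcd(n_1,n_2)$}\label{ratio}

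We begin the proofs of Theorems \ref{main} and \ref{sums} together. Suppose that one of them fails for some $k$. For each $\nu$, we then have a number field $K$ of degree at most $k!$, a group $\Gamma_\nu\subset K^*$ of rank at most $k$, and at least $\nu$ squarefree integers $d$. Each of these comes with indices $n_1<n_2$ and representations
\begin{equation}\label{rep}
2x_{n_j}=\sum_{i=1}^{q_j}a_{j,i}\gamma_{j,i},\qquad \gamma_{j,i}\in\Gamma_\nu,\quad q_j\le k\qquad(j=1,2).
\end{equation}
For Theorem \ref{main}, the field $K$ and the group $\Gamma_\nu$ are generated by the roots, and $a_{j,i}=\pm2P_i(m_j)$, $\gamma_{j,i}=\alpha_i^{m_j}$. For Theorem \ref{sums}, we have $a_{j,i}=2$ and
\begin{equation}\label{big}
n_2/\gcd(n_1,n_2)>\nu .
\end{equation}

\subsection{Choosing the Pell equations}

After discarding a bounded number of $d$, we may assume that
\begin{equation}\label{clean}
\sqrt d\notin K,\quad\text{and no nonempty subsum in \eqref{rep} vanishes.}
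\end{equation}
For Theorem \ref{sums}, the second condition holds if we use shortest representations. For Theorem \ref{main}, we apply Lemma \ref{rec} (i) to the subsums of \eqref{U}, and note that a given integer is an $x$--coordinate for at most two squarefree $d$. Keeping a proportion of at least $1/k^2$ of the $d$, we may also assume that $q_1,q_2$ do not depend on $d$.

Fix $j$. The logarithmic embedding sends the tuples $\gamma_j=(\gamma_{j,i})_i$ to a real normed space of dimension at most $k^2$, in which the distance between $\gamma_j$ and $\gamma_j'$ is $\max_ih(\gamma_{j,i}/\gamma_{j,i}')$. By Northcott's theorem, nonzero distances are bounded below in terms of $k$. Moreover, each point arises from boundedly many $d$. For Theorem \ref{main}, this is because the point determines $m_j$, as some root is not a root of unity. For Theorem \ref{sums}, it is because $K$ contains boundedly many roots of unity.

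Put $M:=24k+15$. Apply Lemma \ref{select} to the points $\gamma_1$, obtaining a long list of values of $d$. Then apply it to the points $\gamma_2$ of this list. In each application we keep $p_0$ as a base point and drop $p_1$, and we let $Q$ tend slowly to infinity with $\nu$. This gives two base tuples $\beta_1,\beta_2$ and $M$ sequences $d$ such that, for each $j$, the $M$ sequences
$$
H_j(d):=\max_ih(\gamma_{j,i}/\beta_{j,i})
$$
are pairwise inequivalent scales. For Theorem \ref{main}, we have $\beta_{j,i}=\alpha_i^{m_j^0}$ for certain indices $m_1^0,m_2^0$.

Let $\Gamma\subset\A^*$ consist of the sequences whose $\nu$th term lies in $\Gamma_\nu$. Let $F\subset\A$ be generated by the $\beta_{j,i}$ and, for Theorem \ref{main}, also by $m_1^0,m_2^0$ and the coefficients of the $P_i$. Then $\tau\le3k+2$. We have
\begin{equation}\label{coef}
a_{j,i}\beta_{j,i}\in L_{H_j(d)} .
\end{equation}
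This needs checking only for Theorem \ref{main}. There,
\begin{equation}\label{Hm}
H_j(d)=|m_j-m_j^0|\max_ih(\alpha_i)\gg|m_j-m_j^0|,
\end{equation}
so $h(m_j-m_j^0)=\log|m_j-m_j^0|=o(H_j(d))$. Hence $m_j\in L_{H_j(d)}$, which gives \eqref{coef}.

Each $d$ shares a scale, up to equivalence, with at most two others. So we can keep $M/3=8k+5$ of them, no two of which share a scale. By Lemma \ref{good}, we can then keep $M':=4k+3$ of them whose scales are all good.

\subsection{Counting the excess}

Take one of these $d$, and let $H$ be one of its scales. Consider the one or two values of $j$ with $H_j(d)\asymp H$. The corresponding quotients $\gamma_{j,i}/\beta_{j,i}$ generate a nontrivial free subgroup of $\A^*/\A_H^*$. Lift a basis of it to an $H$--block $\xi$ in $\Gamma$, and write $\gamma_{j,i}/\beta_{j,i}\in\A_H^*\xi^{\lambda_{j,i}}$. The block $\xi$ is algebraically independent over $L_H$, because $H$ is good.

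Put $z_j:=\delta^{n_j}$. By \eqref{binet}, \eqref{rep} and \eqref{coef},
$$
z_j+\epsilon^{n_j}/z_j=f_j\in L_H[\xi^{\pm1}].
$$
Collecting equal exponents produces subsums of \eqref{rep}. So \eqref{clean} shows that $\supp f_j$ is exactly the set of the $\lambda_{j,i}$. By the definition of $H_j(d)$, one of them is nonzero.

If $z_j$ were a monomial $c\xi^\lambda$, then $\lambda\ne0$, and $z_j$ would be one of the two terms of $f_j$. It would thus be a subsum of \eqref{rep}, and would lie in $K$ for almost all $\nu$. This is excluded by \eqref{clean}. Hence Lemma \ref{units} applies.

If $H_1(d)$ and $H_2(d)$ are inequivalent, Lemma \ref{units} (i) gives a tuple $(\xi,z_j)$ of excess $1$ at each of them. If they are equivalent, then either $(\xi,z_1,z_2)$ is a tuple of excess $2$, or $z_1^p=z_2^{p'}$ with fixed nonzero integers $p,p'$.

Suppose that the last alternative occurs for none of our $d$. Each tuple is algebraic over its field $L_H(\xi)$, and so lies in $L_{H'}$ whenever $H=o(H')$. Thus Lemma \ref{relative} applies to all the tuples together. Their total excess is $2M'$. Their termwise rank is at most $k+M'$, because $z_1$ and $z_2$ are powers of the same unit $\delta$. We get
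$$
2M'\le k+M'+3k+2,
$$
which is false. We have proved the following.

\begin{lem}\label{fixed}
For one of the sequences $d$, the scales $H_1(d)$ and $H_2(d)$ are good and equivalent, and $pn_1=p'n_2$ for some fixed nonzero integers $p,p'$.
\end{lem}

For this sequence, $n_2/\gcd(n_1,n_2)\le|p|$. This contradicts \eqref{big}, and Theorem \ref{sums} follows. \qed

\section{The case of a linear recurrence}

We now finish the proof of Theorem \ref{main}. Take $d$ from Lemma \ref{fixed}, and keep the notation $\xi$, $f_j$, $\lambda_{j,i}$ of Section \ref{ratio}. By \eqref{Hm}, the limit
$$
\sigma:=\lim\frac{m_2-m_2^0}{m_1-m_1^0}
$$
is finite and nonzero. Since $\gamma_{j,i}/\beta_{j,i}=\alpha_i^{m_j-m_j^0}$, Lemma \ref{homo} gives $\lambda_{2,i}=\sigma\lambda_{1,i}$ in $V_\xi$ for all $i$. Let $\varphi$ be a linear form on $V_\xi$ which is injective on the integer vectors. Then $\varphi(\supp f_2)=\sigma\varphi(\supp f_1)$, and Lemma \ref{units} (ii) yields $|p|=|p'|$. Hence $n_1=n_2$, a contradiction. \qed

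\section{The $y$--coordinates}

Finally, we prove Theorem \ref{ycoord}. The recurrence is now fixed, of order $k$. Its roots are algebraic integers, not all roots of unity, so $R:=\max|\alpha_i|>1$ by Kronecker's theorem. We take $F:=\Q$, so that $L_H=\A_H$. Let $\Gamma$ consist of all sequences in the group generated by the roots.

Suppose that there are infinitely many nonsquare $d$ with
$$
y_{n_j}=|U_{m_j}|\quad(j=1,2,3),\qquad n_1<n_2<n_3 .
$$
Consider a sequence of them tending to infinity. We have $\sqrt d<\delta$ and
\begin{equation}\label{ysize}
\log y_n=n\log\delta-\log(2\sqrt d)+o(1).
\end{equation}
By Lemma \ref{rec} (ii), $m_j\asymp n_j\log\delta$ for $j=2,3$, and $m_1=O(m_2)$. In particular, $m_2$ and $m_3$ are scales.

\begin{lem}\label{two}
If $m_2$ and $m_3$ are good, then there are tuples of total excess $2$ at these scales (a single tuple if $m_2\asymp m_3$). The tuple at a scale $H$ consists of elements of $\Gamma$ and powers of $\delta$, all of height $O(H)$.
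\end{lem}

The lemma implies the theorem. Indeed, choose $2k+1$ sequences $d$ such that the scale $m_3$ of each is $o$ of the scale $m_2$ of the next. By Lemma \ref{good}, some $k+1$ of them have only good scales. Lemma \ref{relative} then gives $2(k+1)\le k+(k+1)$, which is false.

To prove Lemma \ref{two}, let $H\in\{m_2,m_3\}$. Let $\xi$ be an $H$--block in $\Gamma$ which lifts a basis of the group generated modulo $\A_H^*$ by the $\alpha_i^{m_j}$ with $m_j=O(H)$. For these $j$, formula \eqref{U} expresses $y_{n_j}$ as an element $f_j$ of $\A_H[\xi^{\pm1}]$. If $m_j=o(H)$, then $f_j$ is a nonzero constant. If $m_j\asymp H$, then $f_j$ has exactly one term for each root, by nondegeneracy. In that case, $\supp f_j$ spans a subspace of $V_\xi$ of dimension at least $2$. This is because two fixed multiplicatively independent algebraic numbers have logarithmic embeddings which are linearly independent over $\R$.

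Suppose that $n_j\to\infty$ and $m_j\asymp H$. Then $\sqrt d\in\A_H$, and $z_j:=\delta^{n_j}$ satisfies
\begin{equation}\label{zy}
z_j-\epsilon^{n_j}/z_j=2\sqrt d\,f_j\in\A_H[\xi^{\pm1}].
\end{equation}
Here $z_j$ is not a monomial, since $\supp f_j$ is not of the form $\{\pm\lambda\}$. By Lemma \ref{units} (i), the tuple $(\xi,z_j)$ has excess $1$.

\subsection{The case $n_2\to\infty$}

If $m_2=o(m_3)$, we use the two tuples just found. If $m_2\asymp m_3$, then Lemma \ref{homo} shows that $\supp f_3$ is a dilate of $\supp f_2$ in $V_\xi$. Since $n_2\ne n_3$, Lemma \ref{units} shows that $(\xi,z_2,z_3)$ is multiplicatively independent modulo $\A_H^*$. Its excess is $2$.

\subsection{The case of bounded $n_2$}

Now $n_1$ and $n_2$ are fixed, and we work at the scale $H:=m_2\asymp\log\delta$. Put $\sigma_j:=\lim m_j/m_2$. By \eqref{ysize} and Lemma \ref{rec} (ii),
$$
0\le\sigma_1<\sigma_2=1<\sigma_3,
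$$
and $\sigma_3$ is finite exactly when $n_3$ is bounded. Put $\Delta_n:=\delta^n-\epsilon^n\delta^{-n}$. Then
\begin{equation}\label{quot}
f_2/f_1=\Delta_{n_2}/\Delta_{n_1},
\end{equation}
so $\delta$ is algebraic over $\A_H(\xi)$. Put $b:=(1-\sigma_1)/(n_2-n_1)>0$.

The convex hull of $\{0\}\cup\supp f_2$ in $V_\xi$ has dimension at least $2$. It has a facet which does not contain $0$, and this facet contains at least two points of $\supp f_2$. Perturb and rescale a linear form defining the facet. We get a form $\varphi$, injective on the integer vectors, for which $f_2$ has degree $1$ and gap $g<2b$, in the sense of Subsection \ref{laurent}. By Lemma \ref{homo}, $f_j$ has degree $\sigma_j$ and gap $\sigma_jg$ whenever $0<\sigma_j<\infty$. If $\sigma_1=0$, then $f_1$ has degree $0$ and gap $\infty$. In particular, the gaps of the $f_j$ are distinct.

If $\deg\delta\ne0$, let $Z$ be the one of $\delta,\delta^{-1}$ which has positive degree. Then, using \eqref{quot},
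\begin{equation}\label{Z}
\Delta_n=\pm Z^n(1\pm Z^{-2n}),\qquad \deg Z=b .
\end{equation}

We first show that $(\xi,\delta)$ is multiplicatively independent modulo $\A_H^*$. Otherwise, the series of $\delta$ has a single term, and its degree is nonzero because $\delta\notin\A_H$. By \eqref{Z}, the right--hand side of \eqref{quot} then has gap at least $2b$. The left--hand side has gap at most $g$, a contradiction. So $(\xi,\delta)$ has excess $1$.

Next we show that $n_3\to\infty$. If $n_3$ is bounded, then also $f_3/f_2=\Delta_{n_3}/\Delta_{n_2}$, so $\Delta_{n_1},\Delta_{n_2},\Delta_{n_3}$ have three different degrees. If $\delta$ had degree $0$ and leading coefficient $c$, then each $\Delta_n$ would have degree $0$ or $\deg(\delta-c)$, because the polynomial $X^{2n}-\epsilon^n$ has simple roots. Hence $\deg\delta\ne0$, and \eqref{Z} holds. Consider the identity
$$
f_1^{\,n_3-n_2}f_2^{\,n_1-n_3}f_3^{\,n_2-n_1}=\Delta_{n_1}^{n_3-n_2}\Delta_{n_2}^{n_1-n_3}\Delta_{n_3}^{n_2-n_1}.
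$$
On the right, the factors $Z^{n_j}$ from \eqref{Z} cancel, so the gap is at least $2b$. On the left, the gap is at most $g$. This is again a contradiction.

Thus $n_3\to\infty$ and $m_2=o(m_3)$. Equation \eqref{zy} now gives a second tuple of excess $1$, at the scale $m_3$. This proves Lemma \ref{two}, and with it Theorem \ref{ycoord}. \qed

\end{document}
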